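# A short proof that the Bowen bracket of a metric Anosov flow is Hölder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dilsavor and Thompson proved that the Bowen bracket of a $C^\alpha$ metric Anosov flow is Hölder continuous. We give a short, self-contained proof, with the same exponents and in the same non-compact generality. It treats both variables at once, by evaluating one inequality at two times. The same inequality shows directly that conjugacies are Hölder. We also show that one hypothesis of the theorem is redundant, and we find the optimal exponent in the Lipschitz case.

## 1. The theorem

Let $(f_t)$ be a continuous flow on a metric space $(Y,d)$, and write $x_t=f_tx$. We use the definitions of [DT].

The set $W^{ss}_\epsilon(x)$ consists of the points $z$ such that $d(z_t,x_t)\le\epsilon$ for all $t\ge0$ and $d(z_t,x_t)\to0$ as $t\to\infty$. Reversing time defines $W^{uu}_\epsilon(x)$. Put $W^u_\epsilon(x)=\bigcup_{|v|\le\epsilon}W^{uu}_\epsilon(x_v)$.

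Call a pair of positive numbers $(\epsilon,\delta)$ a *scale* if, whenever $d(x,y)\le\delta$, there is exactly one pair $(z,v)$ with
$$
|v|\le\epsilon,\qquad z\in W^{ss}_\epsilon(x)\cap W^{uu}_\epsilon(y_v).
$$
We write $v=v(x,y)$, and call $z=\langle x,y\rangle$ the *Bowen bracket*. By uniqueness, these do not depend on the scale. We may always decrease $\delta$. The flow has *uniform canonical coordinates* if every sufficiently small $\epsilon>0$ belongs to a scale $(\epsilon,\delta)$.

The regularity hypotheses involve constants $\alpha\in(0,1]$, $\eta,\lambda,k>0$ and $C\ge1$.

- **(HW)** If $x\in W^{ss}_\eta(y)$ and $t\ge0$, or if $x\in W^{uu}_\eta(y)$ and $t\le0$, then $d(x_t,y_t)\le Ce^{-\lambda|t|}d(x,y)^\alpha$.
- **(HF)** If $d(x,y)\le\eta$ and $t\in\mathbb R$, then $d(x_t,y_t)\le Ce^{k|t|}d(x,y)^\alpha$.
- **(HS)** If $|t|\le\eta$, then $C^{-1}|t|^{1/\alpha}\le d(y,y_t)\le C|t|^\alpha$.

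As in [DT], we take $\lambda\le k$; this can be arranged by increasing $k$. Decreasing $\eta$, we also assume $\eta\le1$. The factor $d(x,y)^\alpha$ in (HW) is then at most $1$.

**Theorem 1 (Dilsavor–Thompson).** *Suppose the flow has uniform canonical coordinates and satisfies (HW), (HF) and (HS). Then there are a scale $(\epsilon,\delta)$ and constants $r_0,K>0$ with the following property. If $d(x,y)\le\delta$, $d(x',y')\le\delta$ and $r:=\max\{d(x,x'),d(y,y')\}\le r_0$, then*
$$
d\big(\langle x,y\rangle,\langle x',y'\rangle\big)\le K\,r^{\lambda\alpha^3/(2k)} .
$$
*When $x=x'$, the exponent can be taken to be $\lambda\alpha/k$.*

*In particular, there is $\delta'>0$ such that, for all $x,y$ with $d(x,y)\le\delta'$, the holonomy maps*
$$
\langle y,\cdot\,\rangle:W^{ss}_{\delta'}(x)\to W^{ss}_\epsilon(y),\qquad
\langle\,\cdot\,,y\rangle:W^{u}_{\delta'}(x)\to W^{u}_\epsilon(y)
$$
*are Hölder, with uniform exponents and constants.*

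This is the main theorem of [DT] (the first theorem of §3.1), together with the exponents in Propositions 4.3 and 4.4 there. Completeness and separability of $Y$ are not needed. When $Y$ is compact, the hypotheses define a $C^\alpha$ metric Anosov flow, and enlarging $K$ removes the restriction $r\le r_0$.

### Previous work

Hölder continuity of holonomies is classical for smooth hyperbolic systems; see [PSW]. Metric Anosov flows were introduced by Pollicott [P]. Constantine, Lafont and Thompson [CLT] constructed Hölder codings for geometric examples.

To my knowledge, the only earlier proof of Theorem 1 is the one in [DT, §4]. After a preliminary lemma, it treats the two variables by separate arguments. For the second variable, it estimates a distance in a stable set. For the first, it flows one bracket by the difference of the times $v(x,y)$ and $v(x',y)$, estimates a distance in an unstable set, and then estimates that time difference. Hölder continuity of conjugacies is deduced in [DT, §5], through nine further lemmas and corollaries that construct bi-Hölder product charts.

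### What is new

The simplification is to **take the bracket of the two brackets** $p=\langle x,y\rangle$ and $q=\langle x',y'\rangle$. Their orbits stay close for a long time, so one is almost exactly a time shift of the other. The shift must be small, because in forward time $p$ and $q$ are attracted to the nearby orbits of $x$ and $x'$.

Thus the variables are never separated, the times $v(x,y)$ and $v(x',y')$ are never compared, and every error is expressed through a single number. Section 2 contains the whole proof and uses no outside result.

The ingredients have precedents. Lemma 2 is a form of Bowen's observation that close orbits are exponentially close up to a time shift ([B, Lemma 1.5]; see also [CLT, §3.1]), and we prove it in full. Measuring a time shift halfway along a time interval of logarithmic length is an idea used in [DT, Proposition 4.4].

Section 3 contains three by-products, none of which is needed for Theorem 1:

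1. The conjugacy theorem of [DT] follows directly from Lemma 2, without product charts or Theorem 1.
2. The lower bound in (HS) follows from the other hypotheses.
3. For $\alpha=1$, the exponent in Theorem 1 improves to $\lambda/(\lambda+k)$, and this is optimal.

## 2. The proof

Call a scale $(\epsilon_0,\sigma)$ *small* if $\epsilon_0+C\epsilon_0^\alpha+\sigma\le\eta$, and fix a small scale.

**Lemma 2.** *Let $L\ge0$. If $d(p_t,q_t)\le\sigma$ for $|t|\le L$, then $u=v(p,q)$ satisfies $|u|\le\eta$ and*
$$
d(p_t,q_{t+u})\le 2Ce^{-\lambda(L-|t|)}\qquad(|t|\le L). \tag{1}
$$

*Proof.* Let $w=\langle p,q\rangle$. Since $|u|\le\epsilon_0$, (HS) gives
$$
d(p_t,q_{t+u})\le\sigma+C\epsilon_0^\alpha\le\eta-\epsilon_0\qquad(|t|\le L).
$$
The point $w_t$ is within $\epsilon_0$ of $p_t$ for all $t\ge0$, and within $\epsilon_0$ of $q_{t+u}$ for all $t\le0$. So for $|t|\le L$ it is within $\eta$ of both. Hence
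$$
w_{-L}\in W^{ss}_\eta(p_{-L}),\qquad w_L\in W^{uu}_\eta(q_{L+u}). \tag{2}
$$
By (HW), $d(p_t,w_t)\le Ce^{-\lambda(L+t)}$ and $d(w_t,q_{t+u})\le Ce^{-\lambda(L-t)}$ for $|t|\le L$. Add these two bounds. ∎

**Proof of Theorem 1.** Choose a scale $(\epsilon,\delta)$ with $3\epsilon+2C\epsilon^\alpha\le\sigma$, and put $r_0=(\epsilon/C)^{1/\alpha}\le\eta$. Let $p=\langle x,y\rangle$ and $q=\langle x',y'\rangle$, where $0<r\le r_0$. Define $T\ge0$ and $\theta\le1$ by
$$
Ce^{2kT}r^\alpha=\epsilon,\qquad \theta=e^{-\lambda T}=(r/r_0)^{\lambda\alpha/(2k)}.
$$

By the definition of the bracket and (HS), $p_t$ is within $\epsilon+C\epsilon^\alpha$ of $x_t$ for $t\ge0$, and of $y_t$ for $t\le0$. The same holds for $q,x',y'$. By (HF), both $d(x_t,x'_t)$ and $d(y_t,y'_t)$ are at most $\epsilon$ for $|t|\le2T$. So $d(p_t,q_t)\le\sigma$ for $|t|\le2T$, and (1) holds with $L=2T$.

*Evaluate (1) at $t=T$.* By (HF), $d(x_T,x'_T)\le\epsilon e^{-kT}\le\theta$. By (HW), both $d(p_T,x_T)$ and $d(q_T,x'_T)$ are at most $C\theta$. Thus $d(p_T,q_T)\le3C\theta$, and (HS) gives
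$$
C^{-1}|u|^{1/\alpha}\le d(q_T,q_{T+u})\le d(q_T,p_T)+d(p_T,q_{T+u})\le5C\theta .
$$

*Evaluate (1) at $t=0$.* Using (HS) again,
$$
d(p,q)\le d(p,q_u)+C|u|^\alpha\le2C\theta+C(5C^2\theta)^{\alpha^2}\le7C^3\,(r/r_0)^{\lambda\alpha^3/(2k)} .
$$
This is the Hölder estimate.

If $x=x'$, then $p,q\in W^{ss}_\epsilon(x)$. Since the two orbits are also $\sigma$-close on $[-2T,0]$, we have $p_{-2T}\in W^{ss}_\eta(q_{-2T})$. So (HW) gives $d(p,q)\le C\theta^2=C(r/r_0)^{\lambda\alpha/k}$.

For the holonomies, choose $\delta'$ with $2(\delta'+C\delta'^{\,\alpha})\le\min\{\delta,r_0\}$. Both domains lie within $\delta'+C\delta'^{\,\alpha}$ of $x$. Hence they lie within $\delta$ of $y$ and have diameter at most $r_0$, so the estimate applies to any two of their points. ∎

## 3. By-products

### 3.1. Conjugacies

**Corollary 3.** *Let flows on $(Y,d)$ and $(Y',d')$ satisfy the hypotheses of Theorem 1. Let $\psi:Y\to Y'$ be uniformly continuous, with $\psi(x_t)=(\psi x)_t$ for all $x$ and $t$. Then there are $K,\gamma>0$ such that $d'(\psi p,\psi q)\le K\,d(p,q)^\gamma$ whenever $d(p,q)$ is small enough.*

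*In particular, a topological conjugacy between compact $C^\alpha$ metric Anosov flows is bi-Hölder.*

For conjugacies this is proved in [DT, §5]. Here $\psi$ need not be injective.

*Proof.* Weakening the constants, we may use the same ones for both flows. Fix a small scale $(\epsilon_0',\sigma')$ for $Y'$. Choose a small scale $(\epsilon_0,\sigma)$ for $Y$, with $\epsilon_0\le\epsilon_0'$, such that $\psi$ sends points at distance at most $\max\{\epsilon_0,\sigma\}$ to points at distance at most $\min\{\epsilon_0',\sigma'\}$.

By uniform continuity, $\psi$ maps $W^{ss}_{\epsilon_0}(x)$ into $W^{ss}_{\epsilon_0'}(\psi x)$, and likewise for unstable sets. Therefore $v(\psi p,\psi q)=v(p,q)$ whenever $d(p,q)\le\sigma$.

Let $r=d(p,q)>0$ be small, and define $L\ge0$ by $Ce^{kL}r^\alpha=\sigma$. By (HF), Lemma 2 applies to both pairs $(p,q)$ and $(\psi p,\psi q)$, with the same $u$. Evaluating (1) at $t=0$ in each space gives
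$$
C^{-1}|u|^{1/\alpha}\le d(q,q_u)\le r+2Ce^{-\lambda L},\qquad
d'(\psi p,\psi q)\le2Ce^{-\lambda L}+C|u|^\alpha .
$$
Since $e^{-\lambda L}=(Cr^\alpha/\sigma)^{\lambda/k}$, the claim holds with $\gamma=\lambda\alpha^3/k$. For the last statement, apply this to $\psi$ and $\psi^{-1}$. ∎

### 3.2. The lower bound in (HS) is automatic

**Proposition 4.** *Uniform canonical coordinates, (HF) and the upper bound in (HS) imply the lower bound in (HS), with the same $\alpha$, after increasing $C$ and decreasing $\eta$.*

*Proof.* Choose $\epsilon,\delta$ so that $C\epsilon^\alpha\le\eta$ and both $(\epsilon,\delta)$ and $(2\epsilon,\delta)$ are scales. Then
$$
d(y,y_t)>\delta\qquad(y\in Y,\ \epsilon<t\le2\epsilon).
$$
Otherwise the larger scale would give $v(y_t,y)=t$, while the smaller would give $|v(y_t,y)|\le\epsilon$.

Given $0<s\le\epsilon$, choose an integer $n$ with $\epsilon<ns\le2\epsilon$. Since $d(y,y_s)\le\eta$, (HF) gives
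$$
\delta<d(y,y_{ns})\le\sum_{j=0}^{n-1}d(y_{js},y_{js+s})\le\frac{2\epsilon}{s}\,Ce^{2k\epsilon}\,d(y,y_s)^\alpha .
$$
Thus $d(y,y_s)\ge c\,s^{1/\alpha}$ for a uniform $c>0$. Replacing $y$ by $y_{-s}$ covers negative times. ∎

### 3.3. The optimal exponent in the Lipschitz case

For $\alpha=1$, Theorem 1 gives the exponent $\lambda/(2k)$. Remark 4.6 of [DT] notes that an argument of Wilkinson [W] gives $\lambda/(\lambda+k)$ for $C^1$ Anosov flows. It also notes that this argument needs an estimate on weak unstable sets that the metric hypotheses do not a priori supply. We obtain that exponent by measuring the shift $u$ at a different time.

**Proposition 5.** *If $\alpha=1$, Theorem 1 holds with exponent $\lambda/(\lambda+k)$. For all $0<\lambda\le k$, there is a flow on a complete separable metric space that satisfies the hypotheses with these rates and $\alpha=1$, and for which no larger exponent works.*

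*Proof of the estimate.* Keep the notation of the proof of Theorem 1. Let $w=\langle p,q\rangle$ and $S=2kT/(\lambda+k)\le2T$.

For $0\le t\le S$, (HF) gives $d(x_t,x'_t)\le e^{k(t-2T)}\le e^{-\lambda t}$. Apply (HW) to the other three links of the chain $w,p,x,x',q$ to get
$$
d(w_t,q_t)\le4Ce^{-\lambda t}\qquad(0\le t\le S).
$$
In particular, $d(w_S,q_{S+u})\le4Ce^{-\lambda S}+C|u|$. Also $w_S\in W^{uu}_\eta(q_{S+u})$, by (2).

When $r$ is small enough, there is $t\in[0,S]$ with $e^{\lambda(S-t)}=2C^3$. For this $t$, (HS) and (HW) give
$$
\frac{|u|}{C}\le d(q_t,w_t)+d(w_t,q_{t+u})\le8C^4e^{-\lambda S}+\frac{4Ce^{-\lambda S}+C|u|}{2C^2}.
$$
Hence $|u|\le20C^5e^{-\lambda S}$. Now (1) at $t=0$ yields
$$
d(p,q)\le2Ce^{-2\lambda T}+C|u|\le22C^6e^{-\lambda S}=22C^6(r/r_0)^{\lambda/(\lambda+k)} .
$$

*The example.* For $0<\rho\le1$, put
$$
a(\tau)=\min\{1,\rho e^{-\lambda\tau}\},\qquad b(\tau)=\min\{1,\rho e^{k\tau}\}.
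$$
Let $Y_\rho\subset\mathbb R^3$ be the union of the four disjoint curves $\Gamma_{ij}$, $i,j\in\{0,1\}$, parametrized by
$$
[i,j,\tau]=\big(i\,a(\tau),\ j\,b(\tau),\ \tau\big),\qquad\tau\in\mathbb R .
$$
The flow increases $\tau$ at unit speed, except on the arc $J=\{[1,1,\tau]:0\le\tau\le1\}$, where the speed is $1/(1+\rho)$. Crossing $J$ therefore causes a delay of $\rho$.

Let $Y=\bigcup_{n\ge1}Y_{1/n}\times\{n\}$, a closed subset of $\mathbb R^4$ with the $\ell^1$ metric. Take $\eta=1/2$, so that only pairs in a single $Y_\rho$ matter. Below, implied constants depend only on $\lambda$ and $k$. Since $a$ and $b$ are $k$-Lipschitz,
$$
d([i,j,\tau],[i',j',\tau'])\asymp|\tau-\tau'|+|i-i'|\,a(\tau)+|j-j'|\,b(\tau). \tag{3}
$$
We check the hypotheses.

*(HS).* This follows from (3), since $\tau$ has speed in $[1/2,1]$.

*(HF).* In time $t$, the values of $a$ and $b$ along an orbit change by a factor of at most $e^{k|t|}$. For two points on one curve, $|\tau-\tau'|$ changes by a factor of at most $2$. For points on different curves it changes by at most $\rho$, and only if one of the two orbit segments meets $J$. In that case $a,b\gtrsim\rho e^{-k|t|}$ at the initial point of that segment. By (3), $\rho$ is then at most a constant times $e^{k|t|}$ times the initial distance.

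*(HW).* Two distinct points are forward asymptotic exactly when they lie on $\Gamma_{0j}$ and $\Gamma_{1j}$, for the same $j$, and pass $\tau=1$ simultaneously. Their $\tau$-coordinates differ by at most $\rho$, and agree for $\tau\ge1$. So their distance is $\asymp a(\tau)$, with $\tau$ taken at either point. If this distance is at most $1/2$, then $a\le1/2$ at the point on $\Gamma_{1j}$. Flowing for time $t\ge0$ then multiplies the distance by $O(e^{-\lambda t})$.

Likewise, two distinct points are backward asymptotic exactly when they lie on $\Gamma_{i0}$ and $\Gamma_{i1}$ and pass $\tau=0$ simultaneously. Their distance is $\asymp b(\tau)$. If it is at most $1/2$, it contracts backward at rate $k\ge\lambda$.

*Canonical coordinates.* Let $x\in\Gamma_{ij}$ and $y\in\Gamma_{i'j'}$. A bracket must lie on $\Gamma_{i'j}$. That curve contains exactly one point $z$ forward asymptotic to $x$, and exactly one $v$ makes $y_v$ backward asymptotic to $z$. By (3) and the distance estimates above,
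$$
d(z,x)\lesssim d(x,y),\qquad d(z,y_v)\lesssim d(z,y)\lesssim d(x,y).
$$
It follows that $|v|\lesssim d(y,y_v)\lesssim d(x,y)$. Together with the contraction just proved, this shows that $(\epsilon,c\epsilon)$ is a scale for some $c>0$ and all small $\epsilon$.

*Optimality.* Fix any small $\delta>0$ and let $\rho=1/n\to0$. Choose $\tau$ with $a(\tau)=\delta/2$, so that $\tau\to-\infty$. Put
$$
x=[0,0,\tau],\qquad x'=[0,1,\tau],\qquad y=[1,0,\tau].
$$
For large $n$, both $x$ and $x'$ are within $\delta$ of $y$, and
$$
\langle x,y\rangle=[1,0,\tau],\qquad\langle x',y\rangle=[1,1,\tau+\rho].
$$
These brackets are at least $\rho$ apart, while
$$
d(x,x')=b(\tau)=(2/\delta)^{k/\lambda}\rho^{(\lambda+k)/\lambda}.
$$
So no exponent larger than $\lambda/(\lambda+k)$ is possible. ∎

In particular, when $\alpha=1$ and $\lambda=k$, the exponent $1/2$ from Section 2 is already optimal. The example is non-compact, as Theorem 1 allows; we make no claim of optimality among compact spaces.
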